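\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,mathtools}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincor}{Corollary}
\renewcommand{\themaincor}{\Alph{maincor}}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}

\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\T{\mathbb T}
\newcommand{\trees}{\mathcal{T}\kern-.5mm rees}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Diff}{\operatorname{Diff}^{\infty}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title[Non-classifiability of Kolmogorov diffeomorphisms]{Non-Classifiability of Kolmogorov Diffeomorphisms by Cancellation of a Bernoulli Factor}
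\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gerber and Kunde proved that isomorphism and Kakutani equivalence of Kolmogorov automorphisms are complete analytic relations, and hence not Borel, even among volume-preserving $C^\infty$ diffeomorphisms of the five-dimensional torus. We give a shorter proof. Its core is a cancellation theorem: if $T$ and $S$ are ergodic of entropy zero, $B$ is a Bernoulli shift of finite entropy, and $T\times B$ is Kakutani equivalent to $S\times B$, then $T$ is Kakutani equivalent to $S$. This answers a question of Ornstein, Rudolph, and Weiss. It follows from a concentration inequality, Rokhlin's lemma, and the Baire category theorem, and it replaces all of the combinatorial analysis in the passage from ergodic automorphisms to Kolmogorov automorphisms.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

In 1932, J.~von Neumann \cite{Ne32} asked for a classification of measure-preserving transformations up to isomorphism. Let $\Aut(\mu)$ be the Polish group of automorphisms of a standard non-atomic probability space, with the weak topology. For Bernoulli shifts the problem was solved by D.~Ornstein \cite{Or70}, who showed that entropy is a complete invariant. The situation is different for the class $\mathcal K$ of Kolmogorov automorphisms ($K$-automorphisms), those whose nontrivial factors all have positive entropy. Ornstein and P.~Shields \cite{OS73} found uncountably many non-isomorphic $K$-automorphisms of the same entropy, and J.~Feldman \cite{Fe74} used them to rule out a complete numerical Borel invariant.

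A stronger obstruction to classification is that the set of isomorphic pairs is not Borel. M.~Foreman, D.~Rudolph, and B.~Weiss \cite{FRW11} proved that this set is complete analytic for ergodic automorphisms, and Foreman and Weiss \cite{FW22} did so for ergodic diffeomorphisms of $\T^2$. Two ergodic automorphisms $T$ and $S$ are \emph{Kakutani equivalent}, written $T\sim S$, if they have first return maps $T_C$ and $S_{C'}$ that are isomorphic for the normalized measures. M.~Gerber and P.~Kunde \cite{GK25} showed that this relation is also complete analytic, using diffeomorphisms of $\T^2$ of entropy zero. In \cite{GK23} they went on to prove that both relations are complete analytic on $\mathcal K$, and on the $K$-diffeomorphisms of $\T^5$. The purpose of the present paper is to simplify the proof of that last theorem.

The $K$-automorphisms in \cite{GK23} are Kakutani equivalent to products $T\times B$, where $T$ is one of the zero entropy examples from \cite{GK25} and $B$ is a Bernoulli shift. The difficulty is to show that $T\times B\not\sim T^{-1}\times B$ whenever $T\not\sim T^{-1}$. Gerber and Kunde do this by returning to the construction of $T$. Extending a method from \cite[Chapter 13]{ORW82}, they rearrange the Bernoulli symbols lying over Feldman patterns, and they deduce that every sufficiently accurate finite code comes from one of the group actions built into $T$. For diffeomorphisms the argument is then adapted to circular systems.

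We show that the structure of $T$ plays no role in this step: a Bernoulli factor can be cancelled from any Kakutani equivalence $T\times B\sim S\times B$ with $T$ and $S$ of entropy zero. Whether this is so was asked by Ornstein, Rudolph, and Weiss \cite{ORW82}, and the question is recorded as open in \cite[Section 1]{GK25b}; see also \cite[Question 16.2]{Au18}. Like \cite{GK23}, we start from the zero entropy theorem of \cite{GK25}, which we do not reprove. We need only its statement, so no construction sequences, Feldman patterns, group actions, or circular systems appear below.

The tools in the cancellation argument have a long history. Concentration of product measures has been used in ergodic theory by K.~Marton and Shields \cite{MS94} and by T.~Austin \cite{Au18}, among others. Copying names along a Rokhlin tower is a basic technique of Ornstein theory. The idea of finding an isomorphism as a generic joining is due to R.~Burton and A.~Rothstein (see \cite{BKS00}), and J.~Kammeyer and Rudolph \cite{KR02} use category arguments of this kind for restricted orbit equivalence.

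To produce $K$-diffeomorphisms we follow \cite{GK23} in using the skew products of A.~Katok \cite{Ka80}, with two changes. An explicit isotopy takes the place of Moser's theorem. Also, we make the base of the skew product reversible, so that each diffeomorphism can be compared with its own inverse. As a result, one construction gives both the measurable and the smooth theorem.

\section{Statement of Results and Outline of Proofs}\label{sec:results}

\subsection{Results for $K$-automorphisms and $K$-diffeomorphisms}

We write $\cong$ for isomorphism and $\lambda_n$ for Lebesgue measure on $\T^n=\R^n/\Z^n$. The group $\Diff(\T^n,\lambda_n)$ of smooth diffeomorphisms preserving $\lambda_n$ carries the $C^\infty$ topology. An analytic subset of a Polish space is \emph{complete analytic} if every analytic subset of the Baire space $\N^\N$ is its preimage under some continuous map. Such a set is not Borel. Our model is the set of trees with an infinite branch in the space $\trees$ of Section~\ref{subsec:trees}.

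\begin{maintheorem}\label{thm:main}
There is a continuous map $\Phi:\trees\to\mathcal K\cap\Diff(\T^5,\lambda_5)$ such that $V=\Phi(\mathcal T)$ has the following properties.
\begin{enumerate}
\item[(a)] If $\mathcal T$ has an infinite branch, then $V\cong V^{-1}$.
\item[(b)] If $\mathcal T$ has no infinite branch, then $V\not\sim V^{-1}$.
\end{enumerate}
\end{maintheorem}

The inclusion of $\Diff(\T^5,\lambda_5)$ in $\Aut(\lambda_5)$ is continuous, and $(\T^5,\lambda_5)$ is a standard non-atomic probability space. So Theorem~\ref{thm:main} contains the measurable reduction of \cite{GK23}, and the map $\mathcal T\mapsto(V,V^{-1})$ is a smooth reduction of the kind constructed there. Since the relations involved are analytic (Section~\ref{subsec:analytic}), we obtain the anti-classification results.

\begin{maincor}[Gerber--Kunde]\label{cor:main}
Let $\mathcal F$ be either $\mathcal K$ with the weak topology or $\mathcal K\cap\Diff(\T^5,\lambda_5)$ with the $C^\infty$ topology. Then
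\[
\{(S,T)\in\mathcal F\times\mathcal F:S\cong T\}\quad\text{and}\quad\{(S,T)\in\mathcal F\times\mathcal F:S\sim T\}
\]
are complete analytic sets. In particular, they are not Borel.
\end{maincor}

\subsection{Cancellation of a Bernoulli factor}

By a \emph{Bernoulli shift} we mean the two-sided shift on a finite alphabet with a non-atomic product measure. By \cite{Or70}, this covers all Bernoulli shifts of finite positive entropy. The main step of the paper is the following theorem, proved in Section~\ref{sec:cancel}.

\begin{maintheorem}\label{thm:cancel}
Let $T$ and $S$ be ergodic automorphisms of entropy zero, and let $B$ be a Bernoulli shift. If $T\times B\sim S\times B$, then there are sets $C$ and $C'$ of equal positive measure such that $T_C\cong S_{C'}$. In particular, $T\sim S$.
\end{maintheorem}

\emph{Outline of Proof:} An equivalence between the two products assigns an $S$-name to a long orbit segment of a point $(x,b)$. There are only subexponentially many likely $S$-names, while the Bernoulli measure is exponentially concentrated. Hence, up to a small proportion of insertions and deletions, the name does not depend on $b$ (Lemma~\ref{lem:conc}). We can therefore freeze $b$ along a Rokhlin tower. This gives a new equivalence with almost the same statistics, in which the $S$-coordinate of the image is almost a function of $x$ (Lemma~\ref{lem:freeze}). The same can be done in the opposite direction, and a generic limit of equivalences no longer involves $b$ at all.

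\subsection{Deduction of Theorem~\ref{thm:main}}

For $\alpha\in\R^2$, let $\mathcal U_\alpha$ be the set of ergodic $T\in\Diff(\T^2,\lambda_2)$ of the form $T=\id+f$, where $f:\T^2\to\R^2$ satisfies $\sup|f-\alpha|<1/4$ and $\sup\|Df\|<1/4$. The next proposition is proved in Section~\ref{sec:construction}.

\begin{prop}\label{prop:K}
There are a Bernoulli shift $B$ and a continuous map $T\mapsto V_T$ from $\mathcal U_\alpha$ to $\mathcal K\cap\Diff(\T^5,\lambda_5)$ such that
\begin{enumerate}
\item[(i)] $V_T\sim T\times B$;
\item[(ii)] if $T\cong T^{-1}$, then $V_T\cong V_T^{-1}$.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $F:\trees\to\mathcal U_\alpha$ be the zero entropy reduction stated as Theorem~\ref{thm:GK} below. Put $T=F(\mathcal T)$ and $\Phi(\mathcal T)=V_T$. Part (a) follows from (ii). For (b), suppose that $V_T\sim V_T^{-1}$. Kakutani equivalence passes to inverses, and $B\cong B^{-1}$ by reflection of sequences. Thus (i) gives
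\[
T\times B\sim V_T\sim V_T^{-1}\sim T^{-1}\times B^{-1}\cong T^{-1}\times B.
\]
By Theorem~\ref{thm:cancel} we have $T\sim T^{-1}$, so $\mathcal T$ has an infinite branch.
\end{proof}

\section{Preliminary material}\label{sec:prelim}

All automorphisms act on standard non-atomic probability spaces. Sets and maps are measurable and are considered modulo null sets.

\subsection{The space of trees}\label{subsec:trees}

A \emph{tree} is a set of finite sequences of natural numbers that is closed under taking initial segments. An \emph{infinite branch} is an infinite sequence whose finite initial segments all lie in the tree. The trees containing arbitrarily long sequences form a $G_\delta$ subset $\trees$ of $\{0,1\}^{\N^{<\N}}$, and those with an infinite branch form a complete analytic subset of $\trees$ \cite[Section 27]{Ke95}.

\subsection{Isomorphism and Kakutani equivalence}\label{subsec:analytic}

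Isomorphism is analytic, being a projection of the closed set $\{(S,T,\phi):\phi S=T\phi\}$. For Kakutani equivalence, work on $[0,1]$ with Lebesgue measure $\mu$. If $\mu(C)>0$, the map $x\mapsto\mu(C\cap[0,x])/\mu(C)$ conjugates $T_C$ to an automorphism of $[0,1]$ that is a Borel function of $(T,C)$. Projecting out the two sets and the conjugacy shows that $\sim$ is analytic, as observed in \cite[Section 3.2]{GK23}. Since $\mathcal K$ is Borel \cite{Fo00}, the sets in Corollary~\ref{cor:main} are analytic.

We use three classical facts about ergodic systems (see \cite{ORW82}). Kac's formula says that the return time to a set has integral $1$ over that set. Abramov's formula says that $h(T_C)=h(T)/\mu(C)$. Kakutani's theorem says that the base maps of two special flow representations of one ergodic flow are Kakutani equivalent.

\subsection{The edit distance}\label{subsec:edit}

For finite words $u$ and $v$, let $d(u,v)$ be the least number of insertions and deletions of letters that turn $u$ into $v$. Equivalently, $d(u,v)=|u|+|v|-2n$, where $n$ is the length of a longest common subsequence. Feldman's distance $\overline f(u,v)$ is $d(u,v)/(|u|+|v|)$, but we prefer $d$ because it is a metric on words of all lengths. It satisfies
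\begin{equation}\label{eq:subadd}
d(u,v)\le|u|+|v|,\qquad d(uu',vv')\le d(u,v)+d(u',v').
\end{equation}
We will apply the bounded differences inequality to it.

\begin{fact}[\cite{Mc89}]\label{fact:McD}
Let $\zeta$ be a real function of $n$ independent random variables that changes by at most $c$ when one variable is changed. Then $\mathbb P(\zeta\le\mathbb E\zeta-t)\le\exp(-2t^2/(nc^2))$ for all $t>0$.
\end{fact}

\subsection{The zero entropy reduction and Katok's skew products}\label{subsec:quoted}

We quote two results, both of which are also inputs to \cite{GK23}.

\begin{thm}[{\cite[Section 10]{GK25}}]\label{thm:GK}
There are $\alpha\in\R^2$ and a continuous map $F:\trees\to\mathcal U_\alpha$ such that each $T=F(\mathcal T)$ has entropy zero, $T\cong T^{-1}$ if $\mathcal T$ has an infinite branch, and $T\not\sim T^{-1}$ if it has none.
\end{thm}

The reduction and its zero entropy are restated in \cite[Section 2]{GK25b}. That its values can be kept as close as desired to one fixed rotation is a standard feature of the Anosov--Katok method by which they are built; see \cite[Remark 39]{FW19} and \cite[Section 7.1]{GK23}.

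\begin{thm}\label{thm:Katok}
Let $g$ be a hyperbolic automorphism of $\T^2$. Let $\varphi:\T^2\to(0,\infty)$ be a $C^\infty$ function such that $\varphi-\int\varphi\dd\lambda_2$ is not of the form $u\circ g-u$ with $u$ continuous.
\begin{enumerate}
\item[(a)] \textup{(Katok \cite{Ka80}.)} If $U^t$ is an ergodic volume-preserving $C^\infty$ flow on a closed manifold, then $(x,p)\mapsto(gx,U^{\varphi(x)}p)$ is a $K$-automorphism.
\item[(b)] \textup{(Anosov \cite{An67}, Bunimovich \cite{Bu74}, Ratner \cite{Ra74}.)} The special flow $G^t$ over $g$ under $\varphi$ is mixing, and $G^1$ is isomorphic to a Bernoulli shift.
\end{enumerate}
\end{thm}

In (b), $G^t$ is a volume-preserving Anosov flow. The hypothesis on $\varphi$ makes it mixing by Anosov's alternative, and such flows are Bernoulli. Its entropy $h(g)/\int\varphi\dd\lambda_2$ is finite and positive.

\section{Construction of the $K$-diffeomorphisms}\label{sec:construction}

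In this section we prove Proposition~\ref{prop:K}. The \emph{suspension} of $T$ is the flow $(y,s)\mapsto(y,s+t)$ on $(\T^2\times\R)/((y,s+1)\equiv(Ty,s))$. We first realize it on $\T^3$, using the classical midpoint (Cayley) parametrization of area-preserving maps.

\begin{lem}\label{lem:flow}
For $T\in\mathcal U_\alpha$, the suspension of $T$ is isomorphic to the flow $U_T^t$ of a divergence-free $C^\infty$ vector field on $\T^3$ that depends continuously on $T$.
\end{lem}

\begin{proof}
Write $T=\id+f$ as in the definition of $\mathcal U_\alpha$. The function $f$ is unique and depends continuously on $T$. Any smooth map $\id+u$ with $u:\T^2\to\R^2$ and $\sup\|Du\|<1$ is an orientation-preserving diffeomorphism of $\T^2$. So we may define
\[
m=\id+\tfrac12f,\qquad \xi=f\circ m^{-1},\qquad M_t=\id+\tfrac t2\xi\quad(|t|\le1),
\]
and each $M_t$ is a diffeomorphism because $\|D\xi\|\le2/7$. We have $M_{-1}\circ m=\id$ and $M_1\circ m=T$. As $\det DT=1$, it follows that $\det DM_1=\det DM_{-1}$. Now
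\[
\det DM_t=1+\tfrac t2\operatorname{tr}D\xi+\tfrac{t^2}4\det D\xi,
\]
so $\operatorname{tr}D\xi=0$, and $\det DM_t=\det DM_{-t}$ for all $t$. Hence $I_t=M_t\circ M_{-t}^{-1}$, $0\le t\le1$, is an area-preserving isotopy from $\id$ to $T$.

Fix a smooth $\chi:[0,1]\to[0,1]$ that equals $0$ near $0$ and $1$ near $1$. Define $v_s$ by $\partial_sI_{\chi(s)}=v_s\circ I_{\chi(s)}$. The field $v_s$ is divergence-free and vanishes for $s$ near $0$ and $1$. Thus $(v_s(y),1)$ is a smooth divergence-free field on $\T^2\times\T$. The measure-preserving map $(y,s)\mapsto(I_{\chi(s)}y,s)$, $0\le s<1$, carries the suspension to its flow. Each step of the construction is continuous in the $C^\infty$ topology.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:K}]
On $\T^2$ let
\[
g=\begin{pmatrix}2&1\\1&1\end{pmatrix},\qquad\rho=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad\varphi(x)=3+\cos2\pi x_1+\cos2\pi x_2.
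\]
Then $g\rho g=\rho$ and $\varphi\circ\rho=\varphi$. At the fixed point $0$ of $g$ we have $\varphi(0)=5\ne\int\varphi\dd\lambda_2$, so Theorem~\ref{thm:Katok} applies. With $U^t=U_T^t$, define
\[
V_T(x,p)=(gx,U^{\varphi(x)}p),\qquad(x,p)\in\T^2\times\T^3.
\]
This is a volume-preserving diffeomorphism that depends continuously on $T$. The flow $U^t$ is ergodic because $T$ is, so $V_T\in\mathcal K$.

For (i) we use the cross-section argument of \cite{GK23}, which is credited there to J.-P.~Thouvenot (see also \cite{KRV18}). Let $B$ be a Bernoulli shift isomorphic to $G^1$. The flow $G^t\times U^t$ is ergodic, since $G^t$ is mixing and $U^t$ is ergodic. Taking the cross-section given by the base of $G^t$ represents it as the special flow over $V_T$ under $\varphi(x)$. Taking the cross-section given by the base of $U^t$ represents it as the special flow over $G^1\times T$ under the constant $1$. By Kakutani's theorem, $V_T\sim T\times B$.

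For (ii), let $j$ be an automorphism with $jT=T^{-1}j$. The map $(y,s)\mapsto(jy,-s)$ is well defined on the suspension and reverses time. So there is $J\in\Aut(\lambda_3)$ with $JU^t=U^{-t}J$ for all $t$. Put $R(x,p)=(g\rho x,Jp)$. Then
\[
RV_T(x,p)=(\rho x,U^{-\varphi(x)}Jp)=(\rho x,U^{-\varphi(\rho x)}Jp)=V_T^{-1}R(x,p).\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:cancel}}\label{sec:cancel}

\subsection{Equivalences and names}\label{subsec:names}

Let $T$, $S$, and $B$ act on $(X,\mu)$, $(Y,\nu)$, and $(\Omega,\beta)$. Write
\[
\hat T=T\times B,\qquad\hat S=S\times B,\qquad\hat\mu=\mu\times\beta,\qquad\hat\nu=\nu\times\beta.
\]
Both products are ergodic. Functions on $X$ or $Y$ are also viewed as functions on $X\times\Omega$ or $Y\times\Omega$.

An \emph{even equivalence} is a bijection $\psi:A\to A'$ between sets $A\subseteq X\times\Omega$ and $A'\subseteq Y\times\Omega$ of positive measure that carries $\hat\mu|_A$ to $\hat\nu|_{A'}$ and satisfies $\psi\hat T_A=\hat S_{A'}\psi$. We are assuming that $\hat T\sim\hat S$. Both maps have entropy $h(B)\in(0,\infty)$, so by Abramov's formula the two inducing sets have the same measure. Thus an even equivalence exists. The inverse of an even equivalence is an even equivalence in the other direction, so everything we prove also holds with $T$ and $S$ exchanged.

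Fix an even equivalence $\psi:A\to A'$ and a function $q$ from $Y$ to a finite alphabet. After we remove invariant null sets, $\psi$ pairs the $\hat T$-orbits bijectively with the $\hat S$-orbits, and it preserves the order of points along them.

For $z\in A$, let $I(z)$ be the segment of the $\hat S$-orbit that starts at $\psi z$ and stops just before the next visit to $A'$. For $z\notin A$, let $I(z)$ be empty. These segments are pairwise disjoint, and
\[
I_N(z)=I(z)\cup I(\hat Tz)\cup\dots\cup I(\hat T^{N-1}z)
\]
is again an orbit segment. If it is nonempty, it starts at $\psi z^+$, where $z^+$ is the first of the points $z,\hat Tz,\dots$ to lie in $A$. Let $w(z)$ and $w_N(z)$ be the words read by $q$ along $I(z)$ and $I_N(z)$, so that
\[
w_N(z)=w(z)\,w(\hat Tz)\cdots w(\hat T^{N-1}z).
\]
By Kac's formula $\int|w|\dd\hat\mu=1$. By the ergodic theorem, $|w_N|/N\to1$ in $L^1$.

\subsection{Long names hardly depend on the Bernoulli coordinate}

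\begin{lem}\label{lem:conc}
As $N\to\infty$,
\[
\iiint d\bigl(w_N(x,b),w_N(x,b')\bigr)\dd\mu(x)\dd\beta(b)\dd\beta(b')=o(N).
\]
\end{lem}

\begin{proof}
Since $h(S)=0$, the Shannon--McMillan theorem gives $e^{o(N)}$ words of length $2N$ that include the word $q(y)q(Sy)\cdots q(S^{2N-1}y)$ with $\nu$-probability tending to $1$. Let $\mathcal G_N$ be the set of all their prefixes. The distribution of $\psi z^+$ does not depend on $N$ and is absolutely continuous with respect to $\hat\nu$. Also $|w_N|\le2N$ with probability tending to $1$. Hence
\begin{equation}\label{eq:few}
|\mathcal G_N|=e^{o(N)}\qquad\text{and}\qquad\hat\mu\{w_N\in\mathcal G_N\}\to1.
\end{equation}

Fix $\varepsilon>0$. There are integers $L,r\ge1$ and a function $W(x,b)$, with values in words of length at most $L$ and depending only on $x$ and $b_{-r},\dots,b_r$, such that $\int d(w,W)\dd\hat\mu<\varepsilon$. To find it, first replace $w$ by the empty word where $|w|>L$, and then approximate the finitely many level sets. Put $W_N(z)=W(z)W(\hat Tz)\cdots W(\hat T^{N-1}z)$. By \eqref{eq:subadd},
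\begin{equation}\label{eq:approx}
\int d(w_N,W_N)\dd\hat\mu\le\varepsilon N.
\end{equation}

For fixed $x$, the word $W_N(x,b)$ depends on $N+2r$ coordinates of $b$. Changing one of them affects at most $2r+1$ factors, and so moves $W_N(x,b)$ a distance at most $c=2L(2r+1)$. For a word $v$, set
\[
a(x,v)=\int d\bigl(W_N(x,b'),v\bigr)\dd\beta(b').
\]
By Fact~\ref{fact:McD}, for every $x$ and $v$ the inequality
\begin{equation}\label{eq:dev}
a(x,v)\le d\bigl(W_N(x,b),v\bigr)+\varepsilon N
\end{equation}
fails for a set of $b$ of measure at most $\exp\bigl(-2\varepsilon^2N^2/((N+2r)c^2)\bigr)$. This is exponentially small in $N$. So by \eqref{eq:few} there is a set $Z_N$ with $\hat\mu(Z_N)\to0$ outside of which \eqref{eq:dev} holds for all $v\in\mathcal G_N$ at once, and $w_N(x,b)\in\mathcal G_N$.

Outside $Z_N$ we may therefore take $v=w_N(x,b)$ in \eqref{eq:dev}. On $Z_N$ we use the bound $a(x,w_N(x,b))\le LN+|w_N(x,b)|$, whose integral over $Z_N$ is $o(N)$ because $|w_N|/N$ converges in $L^1$. With \eqref{eq:approx}, this gives
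\[
\int a\bigl(x,w_N(x,b)\bigr)\dd\hat\mu(x,b)\le2\varepsilon N+o(N).
\]
By the triangle inequality and \eqref{eq:approx} again, the integral in the lemma is at most $3\varepsilon N+o(N)$.
\end{proof}

\subsection{Freezing the Bernoulli coordinate}

To an even equivalence $\psi$ we attach the measure $\kappa_\psi$ on $X\times Y$ given by
\[
\kappa_\psi(P\times E)=\hat\mu\bigl((P\times\Omega)\cap\psi^{-1}(E\times\Omega)\bigr).
\]
It has total mass $\hat\mu(A)$, and its marginals are bounded above by $\mu$ and $\nu$. Exchanging the two coordinates turns $\kappa_\psi$ into $\kappa_{\psi^{-1}}$.

\begin{lem}\label{lem:freeze}
Let $\psi$ be an even equivalence, let $\mathcal P$ and $\mathcal Q$ be finite partitions of $X$ and $Y$, and let $\varepsilon>0$. There is an even equivalence $\psi'$ such that, whenever $P$ is a union of atoms of $\mathcal P$ and $E$ is a union of atoms of $\mathcal Q$,
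\begin{enumerate}
\item[(i)] $|\kappa_{\psi'}(P\times E)-\kappa_\psi(P\times E)|<\varepsilon$;
\item[(ii)] $\hat\mu\bigl((\psi')^{-1}(E\times\Omega)\,\triangle\,(H\times\Omega)\bigr)<\varepsilon$ for some $H\subseteq X$.
\end{enumerate}
\end{lem}

\begin{proof}
We may assume that $\varepsilon<\hat\mu(A)$. Put $\delta=\varepsilon/4$. Let $p(x)\in\mathcal P$ and $q(y)\in\mathcal Q$ be the atoms containing $x$ and $y$, and use this $q$ in Section~\ref{subsec:names}. Define the \emph{label} of $z$ by $\ell(z)=q(\psi z)$ for $z\in A$ and $\ell(z)=*$ for $z\notin A$. Let $\pi$ be the distribution of $(p,\ell)$ under $\hat\mu$, and let $\pi_N(z)$ be its empirical distribution along $z,\dots,\hat T^{N-1}z$.

\emph{Choice of a tower and of a point $b^*$.} By Lemma~\ref{lem:conc} and the ergodic theorem, we can fix $N$ so that
\[
e(x,b,b')=\tfrac1N\,d\bigl(w_N(x,b),w_N(x,b')\bigr)+\|\pi_N(x,b')-\pi\|_1
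\]
has integral less than $\delta$. Rokhlin's lemma gives $D\subseteq X$ such that $D,\dots,T^{N-1}D$ are disjoint and $N\mu(D)>1-\delta$. Each of these $N$ levels is itself the base of such a tower, and one of them carries at most $1/N$ of the integral of $e$. We take that level as $D$. By Fubini's theorem there is $b^*\in\Omega$ with
\begin{equation}\label{eq:bstar}
N\int_{D\times\Omega}e(x,b,b^*)\dd\hat\mu(x,b)<\delta,
\end{equation}
and such that $(x,b^*)$ avoids the discarded null set for almost every $x$.

Define a function $k$ on $X$ by $k(T^ix)=\ell(\hat T^i(x,b^*))$ for $x\in D$ and $0\le i<N$, and by $k=*$ off the tower. The distribution of $(p,k)$ under $\mu$ is the sum of $N\int_D\pi_N(x,b^*)\dd\mu(x)$ and a measure of mass $1-N\mu(D)<\delta$. So \eqref{eq:bstar} gives
\begin{equation}\label{eq:law}
\|\operatorname{dist}(p,k)-\pi\|_1<3\delta.
\end{equation}

\emph{Definition of $\psi'$.} For $z=(x,b)\in D\times\Omega$, write $z^*=(x,b^*)$. Choose a longest common subsequence of $w_N(z^*)$ and $w_N(z)$, by a rule that depends only on the two words. It determines an injection $\sigma_z$ from a subset of $I_N(z^*)$ into $I_N(z)$ that preserves both the order and the value of $q$. The domain of $\sigma_z$ omits at most $d(w_N(z),w_N(z^*))$ points of $I_N(z^*)$. For $0\le i<N$, set
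\[
\psi'(\hat T^iz)=\sigma_z\bigl(\psi(\hat T^iz^*)\bigr)
\]
whenever the right side is defined. Leave $\psi'$ undefined at all other points.

Let $\ell'$ be the label for $\psi'$, that is, $\ell'=q\circ\psi'$ on the domain of $\psi'$ and $\ell'=*$ elsewhere. Off the tower, $\ell'=k=*$. On the tower, $\ell'(\hat T^iz)=k(T^ix)$ unless $\psi(\hat T^iz^*)$ is one of the points omitted by $\sigma_z$. Hence, by \eqref{eq:bstar},
\begin{equation}\label{eq:label}
\hat\mu\{\ell'\ne k\}\le\int_{D\times\Omega}d\bigl(w_N(z),w_N(z^*)\bigr)\dd\hat\mu(z)<\delta.
\end{equation}
Now \eqref{eq:law} and \eqref{eq:label} show that $\hat\mu((P\times\Omega)\cap(\psi')^{-1}(E\times\Omega))$ is within $4\delta$ of $\kappa_\psi(P\times E)$, which is (i). In particular, the domain of $\psi'$ has measure greater than $\hat\mu(A)-\varepsilon>0$. Statement (ii) follows from \eqref{eq:label}, with $H$ the set where $k$ is an atom contained in $E$.

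\emph{The map $\psi'$ is an even equivalence.} The columns $\{z,\dots,\hat T^{N-1}z\}$, $z\in D\times\Omega$, are pairwise disjoint. So the segments $I_N(z)$ are pairwise disjoint, and they occur along an $\hat S$-orbit in the same order as the columns along the paired $\hat T$-orbit. The map $\psi'$ sends a subset of each column into the corresponding segment in a strictly increasing way. It is therefore injective, it respects the pairing of orbits, and it is increasing along each orbit. Consequently it conjugates the first return maps to its domain and its range. Finally, the domain splits into countably many measurable pieces on each of which $\psi'$ has the form $\hat S^m\psi\hat T^n$. Thus $\psi'$ preserves measure.
\end{proof}

\subsection{Completion of the proof}

We may take $X$ and $Y$ to be Cantor sets with Borel probability measures; continuity of $T$ and $S$ is not needed. Let $\mathcal J$ be the weak$^*$ closure of the set of all measures $\kappa_\psi$. It is nonempty, compact, and metrizable. Every $\kappa\in\mathcal J$ has marginals bounded above by $\mu$ and $\nu$. Approximating by clopen sets, we see that $\kappa\mapsto\kappa(P\times E)$ is continuous on $\mathcal J$ for all Borel sets $P\subseteq X$ and $E\subseteq Y$.

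\begin{lem}\label{lem:graph}
There are $\kappa\in\mathcal J$ and a measure-preserving bijection $\theta:C\to C'$ between sets $C\subseteq X$ and $C'\subseteq Y$ of positive measure such that
\[
\kappa(P\times E)=\mu(P\cap\theta^{-1}E)\qquad\text{for all Borel sets $P\subseteq X$, $E\subseteq Y$.}
\]
\end{lem}

\begin{proof}
For a clopen set $E\subseteq Y$, define
\[
\Delta_E(\kappa)=\inf_{H\subseteq X}\bigl(\mu(H)+\kappa(X\times E)-2\kappa(H\times E)\bigr).
\]
This is an infimum of continuous functions, so $\{\Delta_E<\varepsilon\}$ is open in $\mathcal J$ for each $\varepsilon>0$. Note that
\begin{equation}\label{eq:symdiff}
\mu(H)+\kappa_\psi(X\times E)-2\kappa_\psi(H\times E)=\hat\mu\bigl(\psi^{-1}(E\times\Omega)\,\triangle\,(H\times\Omega)\bigr).
\end{equation}
The measures $\kappa_\psi$ are dense in $\mathcal J$, and a basic neighborhood of $\kappa_\psi$ is specified by the approximate values on finitely many clopen rectangles. Hence Lemma~\ref{lem:freeze} shows that $\{\Delta_E<\varepsilon\}$ is dense. The same is true with $X$ and $Y$ exchanged. The nonzero measures form a nonempty open subset of $\mathcal J$, and there are only countably many clopen sets. By Baire's theorem, there is a nonzero $\kappa\in\mathcal J$ at which all the functions $\Delta_E$, and all their counterparts with $X$ and $Y$ exchanged, vanish.

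Disintegrate $\kappa=\int\delta_x\times\kappa_x\dd\mu(x)$, where $\kappa_x$ is a measure on $Y$ of mass at most $1$. Then
\[
0=\Delta_E(\kappa)=\int\min\bigl(\kappa_x(E),1-\kappa_x(E)\bigr)\dd\mu(x).
\]
So almost every $\kappa_x$ takes only the values $0$ and $1$ on clopen sets, which means that it is either zero or a unit point mass. Thus $\kappa$ is the image of $\mu|_C$ under $x\mapsto(x,\theta x)$, for some set $C$ and some map $\theta:C\to Y$. Symmetrically, $\kappa$ is the image of $\nu|_{C'}$ under a map $y\mapsto(\theta'y,y)$. It follows that $\theta$ and $\theta'$ are mutually inverse and measure-preserving, and that $\mu(C)=\nu(C')=\kappa(X\times Y)>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cancel}]
We show that the map $\theta$ of Lemma~\ref{lem:graph} conjugates $T_C$ to $S_{C'}$. Choose even equivalences $\psi_n:A_n\to A_n'$ with $\kappa_{\psi_n}\to\kappa$. We write $\approx$ between two sequences of sets if the measure of their symmetric difference tends to $0$. Applying \eqref{eq:symdiff} with $H=\theta^{-1}E$ gives
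\begin{equation}\label{eq:conv}
\psi_n^{-1}(E\times\Omega)\approx\theta^{-1}E\times\Omega\qquad\text{for every Borel set }E\subseteq Y.
\end{equation}
In particular $A_n\approx C\times\Omega$, and by symmetry $A_n'\approx C'\times\Omega$.

A first return that takes at most $r$ steps is determined by which of the points $z,\hat Tz,\dots,\hat T^rz$ lie in the inducing set. Hence $\hat T_{A_n}$ and $\hat T_{C\times\Omega}$ agree except on a subset of $A_n\cup(C\times\Omega)$ whose measure tends to $0$. The same holds for $\hat S_{A_n'}$ and $\hat S_{C'\times\Omega}$. Moreover, $\hat T_{C\times\Omega}$ acts as $T_C$ on the first coordinate, and $\hat S_{C'\times\Omega}$ acts as $S_{C'}$. All of these maps preserve measure, so for $E\subseteq C'$ we obtain from \eqref{eq:conv} that
\begin{align*}
\theta^{-1}S_{C'}^{-1}E\times\Omega
&\approx\psi_n^{-1}\bigl(S_{C'}^{-1}E\times\Omega\bigr)
\approx\psi_n^{-1}\hat S_{A_n'}^{-1}(E\times\Omega)\\
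&=\hat T_{A_n}^{-1}\psi_n^{-1}(E\times\Omega)
\approx T_C^{-1}\theta^{-1}E\times\Omega.
\end{align*}
The first and last sets do not depend on $n$, so they coincide. Since $E$ is arbitrary, $S_{C'}\theta=\theta T_C$.
\end{proof}

\end{document}
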